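\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\clip}{clip}
\newcommand{\E}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}\newcommand{\be}{\mathbf{e}}\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}\newcommand{\bp}{\mathbf{p}}\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
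\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPi}{\bm{\Pi}}\newcommand{\bGa}{\bm{\Gamma}}\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\calB}{\mathcal{B}}\newcommand{\calE}{\mathcal{E}}\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}\newcommand{\calK}{\mathcal{K}}

\title{Phase Transitions in Phase-Only Compressed Sensing\\ with Fourier Measurements}
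\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Phase-only compressed sensing asks for the direction of a sparse signal $\bx\in\R^n$ given only the phases of $\bPhi\bx$. The problem originates in Fourier imaging, but its exact recovery theory has been confined to Gaussian $\bPhi$. We prove exact recovery when $\bPhi$ is a full or randomly subsampled discrete Fourier matrix, and we locate the phase transition. Let $\bx$ have i.i.d.\ symmetric sub-Gaussian entries, a fraction $\rho$ of them nonzero, and let $\delta n$ phases be observed. Linearized basis pursuit recovers the direction of $\bx$ exactly if $\delta>\psi(\rho,\frac{v}{1-\delta})$, and makes an error of constant order under the reverse inequality. Here $\psi(\rho,v)$ is the Gaussian threshold of Chen, Lai and Maleki, and $v$ is the limit of $\|\bx\|_1^2/(\|\bx\|_0\|\bx\|_2^2)$. The transition is therefore not universal: Fourier sensing needs strictly fewer phases than Gaussian sensing. For example, the complete Fourier phase recovers equal amplitude signals with up to $31.4\%$ nonzero entries, against $23.6\%$ for the same number of Gaussian phases. The proof combines a quantitative state evolution for the Fourier matrix with a null space property that holds as soon as $\delta>\rho$.
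\end{abstract}

\section{Introduction}
\subsection{Main Challenges}
The phase of the Fourier transform carries much of the information in a signal \cite{OL}. Hayes, Lim and Oppenheim \cite{HLO} showed that a generic signal supported on a \emph{known interval} of length $s$ is determined, up to scale, by $s-1$ Fourier phases. Phase-only compressed sensing (PO-CS), introduced by Boufounos \cite{Bou}, is the counterpart for an \emph{unknown sparse} support. One observes $\bz=\sign(\bPhi\bx)$ for $\bPhi\in\mathbb{C}^{m\times n}$, where $\sign(c)=c/|c|$ and $\sign(0)=1$. Each phase gives one linear equation for $\bx$, which suggests the linear program
\begin{align}\label{bp}
\bx^\star\in\arg\min_{\bu\in\R^n}\|\bu\|_1\quad\text{s.t.}\quad \Im\big(\diag(\bz^*)\bPhi\big)\bu=0,\quad \Re(\bz^*\bPhi)\bu=1,
\end{align}
and the estimate $\bx^\sharp=\bx^\star/\|\bx^\star\|_2$.

For complex Gaussian $\bPhi$, Jacques and Feuillen \cite{JF} proved that $O(s\log(en/s))$ phases recover the direction of an $s$-sparse signal exactly. Uniform and instance optimal versions followed \cite{CN,CNS}. Chen, Lai and Maleki \cite{CLM} then found the precise threshold. If $s/n\to\rho$ and $\|\bx\|_1^2/(s\|\bx\|_2^2)\to v$, it lies at $m/n=\psi(\rho,v)$, where
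\begin{align}\label{psi}
\psi(\rho,v)=\inf_{\tau\ge0}\Big\{\rho\Big(1+\tau^2-\tau^2v\big(1-\tfrac2\pi\big)\Big)+(1-\rho)\Upsilon(\tau)\Big\},\qquad \Upsilon(\tau)=\E(|G|-\tau)_+^2,
\end{align}
and $G\sim\mathcal N(0,1)$. The value $\psi(\rho,0)$ is the Donoho--Tanner threshold of linear compressed sensing.

The applications that motivate PO-CS, such as radar and magnetic resonance imaging, measure Fourier coefficients. Jacques and Feuillen singled out the extension to partial Fourier matrices as a critical open question \cite{JF}; see also \cite[Sec.~VIII]{CN}. No guarantee can cover every sparse signal, because $\be_0$ and $3\be_0+\be_1+\be_{-1}$ have the same Fourier phases. The question must therefore be asked for typical signals:
$$\textit{Can a typical sparse signal be recovered exactly from its Fourier phases, and from how many?}$$
In linear compressed sensing, partial Fourier and Gaussian matrices were observed long ago to share a phase transition \cite{DT}. This raises a second question:
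$$\textit{Does the Gaussian threshold $\psi(\rho,v)$ also govern Fourier phases?}$$

Two difficulties stand in the way. First, the constraint matrix in (\ref{bp}) is a nonlinear function of $\bx$. In \cite{JF,CLM}, rotation invariance separates this matrix from the signal. When all Fourier phases are observed, the signal is the only source of randomness, and no such separation exists. Second, exact recovery can be destroyed by a single bad direction, such as a second vector with the same support and phases. Asymptotic descriptions of empirical distributions do not see a single direction.

\subsection{Our Contributions}
We answer both questions in the regime of proportional sparsity. For signals with i.i.d.\ symmetric entries, Theorem \ref{main} shows that the transition of (\ref{bp}) under $m\approx\delta n$ Fourier phases occurs at
\begin{align}\label{fixed}
\delta=\psi\Big(\rho,\frac{v}{1-\delta}\Big).
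\end{align}
Recovery above the threshold is exact. The theorem needs no random mask and no arithmetic condition on $n$. It includes $\delta=\frac12$, which is the deterministic measurement of all phases. The solution of (\ref{fixed}) is strictly smaller than $\psi(\rho,v)$, so the answer to the second question is no. To our knowledge, no exact recovery guarantee for PO-CS with a Fourier matrix was previously available, even with unspecified constants.

The proof has two parts. Proposition \ref{rigid} is a null space property valid for every $\delta>\rho$. In particular, it gives an analogue of the uniqueness theorem of \cite{HLO} for scattered supports. We prove it by flipping a few signs of the signal and showing that no competitor survives the flips. Proposition \ref{realize} constructs approximate dual certificates and descent directions by message passing, with enough accuracy for Proposition \ref{rigid} to turn approximate optimality into exact recovery.

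Several ideas are borrowed. The iteration is of the orthogonal or vector AMP type \cite{MP,RSF}. Building certificates by AMP follows \cite{BLM}, and the convergence argument follows \cite{Bol}. State evolution for Fourier-like matrices is known for a fixed number of iterations \cite{DB,DLS,DSL,WZF,GJKP}, and related freeness results for independent multipliers appear in \cite{TCSV,AF}. We need a growing number of iterations and multipliers that depend on each other, so we give a direct proof based on second-order Poincar\'e inequalities \cite{Cha,NPR}. The sign flips are a form of the sprinkling used in percolation theory, and we control them by the chaining methods of \cite{RV,KMR}. Finally, at $\delta=\frac12$ the program (\ref{bp}) is a blind deconvolution with an unknown zero-phase filter. A related program was analyzed in \cite{SD} for filters much shorter than the signal, whereas ours has about $n/2$ free parameters.

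\subsection{Notation}
Coordinates are indexed by $\mathbb Z_n$. Let $\calF=\{\omega\in\mathbb Z:0<\omega<n/2\}$ and define $\bF:\R^n\to\mathbb C^{\calF}$ by
$$(\bF\bu)_\omega=\hat u_\omega=\sqrt{2/n}\,\sum_j u_je^{-2\pi\mathrm i\omega j/n}.$$
For real signals, the other frequencies give no further equations in (\ref{bp}). We identify $\mathbb C$ with $\R^2$ and write $\bF^\top$ for the real adjoint. Let $V_\omega$ be the plane spanned by the sine and cosine of frequency $\omega$, and let $V_0=\ker\bF$, which has dimension at most two. Then $\bF$ is an isometry on $V_0^\perp=\bigoplus_\omega V_\omega$. The real sign function $\sgn$ has $\sgn(0)=0$, and $\clip_\tau$ is the projection onto $[-\tau,\tau]$. The support of $\bx$ is $S$. Constants $C,c>0$ do not depend on $n$ and may change between lines. ``W.h.p.'' means with probability tending to one, and limits of random quantities are in probability.

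\subsection{Structure of the Paper}
Section \ref{sec2} states the main theorem and its ingredients. Section \ref{sec3} compares Fourier and Gaussian sensing, and Section \ref{sec4} concludes. Full proofs are in the appendix.

\section{Phase Transition}\label{sec2}
We use the following model throughout.
\begin{itemize}
\item The entries of $\bx$ are i.i.d.\ copies of a fixed symmetric sub-Gaussian variable $X$ with $\E X^2=1$ and $\PP(X\ne0)=\rho\in(0,1)$. We put $\mu=\E|X|$ and $v=\mu^2/\rho\in(0,1]$.
\item For a fixed $\delta\in(0,\frac12]$, each $\omega\in\calF$ belongs to $\Omega$ with probability $2\delta$, independently of the other frequencies and of $\bx$. The matrix $\bPhi$ consists of the rows of $\bF$ in $\Omega$. Thus $m/n\to\delta$.
\end{itemize}
Let $\bP_{\bz}$ be the orthogonal projection onto the row space of $\Im(\diag(\bz^*)\bPhi)$. For $\omega\in\Omega$ it projects $\hat u_\omega$ onto the line $\R\,\mathrm iz_\omega$. Extend $\bz$ by zero outside $\Omega$ and set
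$$\lambda=\frac{\mu}{\delta\sqrt{\pi/2}},\qquad \ba=\lambda\bF^\top\bz,\qquad \bb=\ba-\mu\bx,\qquad \beta^2=\mu^2\Big(\frac{2}{\pi\delta}-1\Big).$$
Then $\bP_{\bz}\bx=\bP_{\bz}\ba=0$. Up to a positive factor, the feasible set of (\ref{bp}) is $\bx+\calK$, where $\calK=\ker\bP_{\bz}\cap\ba^\perp$. We start with deterministic criteria.

\begin{lem}[Conditions for success and failure]\label{crit}
Suppose that $\ip{\ba}{\bx}\ge c_0\|\ba\|_2\|\bx\|_2>0$, and let $\epsilon,L>0$.
\begin{itemize}
\item Assume $\dist(\bu,\R\bx)\le L\|\bu_{S^c}\|_1/\sqrt n$ for all $\bu\in\ker\bP_{\bz}$. If some $\bv$ satisfies $\bv_S=\sgn(\bx_S)$, $\|\bv_{S^c}\|_\infty\le1-\epsilon$ and $\dist(\bv,\calK^\perp)<c_0\epsilon\sqrt n/L$, then (\ref{bp}) has a unique solution and $\bx^\sharp=\bx/\|\bx\|_2$.
\item If $\|\bx+\bh\|_1\le\|\bx\|_1-\epsilon\sqrt n\|\bx\|_2$ for some $\bh\in\calK$, then every solution has $\dist(\bx^\sharp,\R\bx)\ge c_0\epsilon/(1+\epsilon)$.
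\end{itemize}
\end{lem}

See Appendix \ref{pcrit} for the proof. The next result, proved in Appendix \ref{prigid}, supplies the first hypothesis.

\begin{pro}[Null space property]\label{rigid}
If $\delta>\rho$, there is a constant $C_0$ such that w.h.p.
$$\dist(\bu,\R\bx)\le \exp\big((\log\log n)^{C_0}\big)\,\frac{\|\bu_{S^c}\|_1}{\sqrt n}\qquad\text{for all }\bu\in\ker\bP_{\bz}.$$
\end{pro}

For $\delta<\rho$ this fails by counting dimensions. The vectors $\bv$ and $\bh$ in Lemma \ref{crit} both come from the following construction, proved in Appendix \ref{prealize}.

\begin{pro}[Realizing a scalar model]\label{realize}
Let $(\bP_*,\delta_*)$ be $(\bP_{\bz},\delta)$ or $(\bI-\bP_{\bz},1-\delta)$. Let
$$\phi(q,x)=k_1q+\mathbf 1_{\{x=0\}}\phi_0(q)+k_2(\sgn x-\mu x),$$
where $k_1,k_2\in\R$ and $\phi_0$ is odd, bounded and Lipschitz. Evaluate $\phi$ and $\phi'=\partial_q\phi$ at independent $(G,X)$. Suppose that $\alpha=\E\phi'>0$ and that, for some $\gamma\ge0$,
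\begin{align}\label{conds}
\alpha^2=\delta_*\gamma^2\beta^2+(1-\delta_*)\E\phi^2,\qquad (1-\delta_*)\E(\phi')^2<\alpha^2 .
\end{align}
Then for every fixed $C_1\ge1$ there are random $\bp,\bq\in\R^n$ such that, with $w_j=\phi(q_j,x_j)$:
\begin{enumerate}
\item[(i)] $\|\bw-\gamma\bb-\bP_*\bp/\delta_*\|_2\le\sqrt n\exp(-(\log\log n)^{C_1})$ w.h.p.;
\item[(ii)] $\frac1n\sum_j\Psi(w_j,x_j)\to\E\Psi(\phi(G,X),X)$ for every Lipschitz $\Psi$;
\item[(iii)] $\ip{\ba}{\bp}/n\to0$, $\ip{\ba}{\bx}/n\to\mu$ and $\|\ba\|_2^2/n\to\mu^2+\beta^2$.
\end{enumerate}
\end{pro}

We can now state the main result. Formula (\ref{psi}) is used for second arguments in $[0,2]$, where the coefficient of $\tau^2$ is still positive.

\begin{theorem}\label{main}
In the model above, the following hold as $n\to\infty$.
\begin{itemize}
\item If $\delta>\psi(\rho,\frac v{1-\delta})$, then w.h.p.\ (\ref{bp}) has a unique solution and $\bx^\sharp=\bx/\|\bx\|_2$.
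\item If $\delta<\psi(\rho,\frac v{1-\delta})$, there is $c>0$ such that w.h.p.\ every solution has $\dist(\bx^\sharp,\R\bx)\ge c$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof Sketch]
The full proof is in Appendix \ref{pmain}. Above the threshold, (\ref{conds}) can be met with $\bP_*=\bP_{\bz}$, $\gamma=1$, and a function $\phi$ for which $\bw+\mu\bx$ is a strict subgradient of the $\ell_1$ norm at $\bx$. By (i), this subgradient is close to $\ba+\bP_{\bz}\bp/\delta\in\calK^\perp$. Taking $C_1>C_0$ makes the distance small enough for Lemma \ref{crit}. Below the threshold, (\ref{conds}) can be met with $\bP_*=\bI-\bP_{\bz}$ and a soft thresholding function. This gives a vector in $\ker\bP_{\bz}$, and subtracting a multiple of $\bx$ turns it into a feasible descent direction.
\end{proof}

\section{Fourier Versus Gaussian Phases}\label{sec3}
\subsection{Subsampled Phases}
The infimum in (\ref{psi}) is attained at a positive $\tau$, so $\psi$ is strictly decreasing in its second argument. Hence $\delta-\psi(\rho,\frac v{1-\delta})$ is strictly increasing in $\delta$, and we obtain the following.

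\begin{cor}\label{cor1}
If $\psi(\rho,2v)<\frac12$, then (\ref{fixed}) has a unique root $\delta_{\rm F}\in(0,\frac12)$. Recovery succeeds w.h.p.\ for $\delta>\delta_{\rm F}$ and fails w.h.p.\ for $\delta<\delta_{\rm F}$. Moreover,
$$\delta_{\rm F}<\psi(\rho,v)<\psi(\rho,0).$$
\end{cor}

Informally, the gain comes from the last constraint in (\ref{bp}). The vector $\ba=\mu\bx+\bb$ is a noisy copy of the signal, and orthogonality of the Fourier rows fixes the noise level at $\beta^2=\mu^2(\frac2{\pi\delta}-1)$. For Gaussian rows, the noise that remains in $\ker\bP_{\bz}$ has the larger level $\mu^2(\frac2{\pi\delta}-\frac2\pi)$. Linear compressed sensing has no such constraint.

\subsection{Complete Phases}
Solving (\ref{fixed}) for $\rho$ gives the critical sparsity
\begin{align}\label{rhoF}
\rho_{\rm F}(\delta,v)=\sup_{\tau>0}\frac{\delta-\Upsilon(\tau)}{1+\tau^2\big(1-(1-\frac2\pi)\frac v{1-\delta}\big)-\Upsilon(\tau)}.
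\end{align}

\begin{cor}
Given all phases of $\bF\bx$, the program (\ref{bp}) recovers the direction of $\bx$ exactly w.h.p.\ if $\rho<\rho_{\rm F}(\frac12,v)$, and fails w.h.p.\ if $\rho>\rho_{\rm F}(\frac12,v)$.
\end{cor}

\subsection{Numerical Values}
The table lists critical sparsities. They are rounded evaluations of (\ref{rhoF}) and of its Gaussian analogues, not simulation results.
\begin{center}
\begin{tabular}{llccc}
\hline
$m/n$&nonzero entries&Fourier phases&Gaussian phases&Gaussian linear\\\hline
$1/2$&equal amplitude ($v=1$)&0.314&0.236&0.193\\
$1/2$&Gaussian ($v=2/\pi$)&0.252&0.218&0.193\\
$1/4$&equal amplitude&0.098&0.088&0.067\\
$1/4$&Gaussian&0.084&0.079&0.067\\\hline
\end{tabular}
\end{center}

\section{Conclusion}\label{sec4}
A linear program recovers a typical sparse signal exactly from its Fourier phases. The threshold is given by (\ref{fixed}), and it is strictly better than the Gaussian one. Our results concern noiseless phases and i.i.d.\ symmetric signals of proportional sparsity. Noisy phases, sublinear sparsity and signals with nonzero mean are not treated here.

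\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma \ref{crit}}\label{pcrit}
If $\bu\perp\ba$, Bessel's inequality gives $\dist(\bu,\R\bx)\ge c_0\|\bu\|_2$. In the first case, every nonzero $\bu\in\calK$ therefore satisfies
$$\|\bx+\bu\|_1-\|\bx\|_1\ge\ip{\bv}{\bu}+\epsilon\|\bu_{S^c}\|_1\ge\big(c_0\epsilon\sqrt n/L-\dist(\bv,\calK^\perp)\big)\|\bu\|_2>0.$$
In the second case, a minimizer $\bx+\bu$ has $\|\bu\|_2\ge\|\bu\|_1/\sqrt n\ge\epsilon\|\bx\|_2$. Hence $\dist(\bx^\sharp,\R\bx)\ge c_0\|\bu\|_2/(\|\bx\|_2+\|\bu\|_2)\ge c_0\epsilon/(1+\epsilon)$. \qed

\subsection{Proof of Theorem \ref{main}}\label{pmain}
Put $\kappa=\delta\beta^2/(1-\delta)>0$ and $\pi_\tau(q,x)=\mathbf 1_{\{x=0\}}\clip_\tau(q)+\tau(\sgn x-\mu x)$. Define
\begin{align*}
J(\tau)&=\E(G-\pi_\tau)^2=\rho+\tau^2(\rho-\mu^2)+(1-\rho)\Upsilon(\tau),\\
\nu(\tau)&=\E\,G(G-\pi_\tau)=\rho+(1-\rho)\PP(|G|>\tau).
\end{align*}
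Direct calculation gives
\begin{align}\label{nuJ}
\frac{\nu-J}{\tau}=-\frac{J'}2=(1-\rho)\E(|G|-\tau)_+-\tau(\rho-\mu^2).
\end{align}
Since $\mu^2-\kappa=\rho v(1-\frac2\pi)/(1-\delta)$, we have $\psi(\rho,\frac v{1-\delta})=\min_\tau\{J(\tau)+\kappa\tau^2\}$. From now on $\tau$ is the minimizer, which is positive because $J'(0)<0$. By (\ref{nuJ}),
\begin{align}\label{opt}
\nu=J+\kappa\tau^2=\psi\Big(\rho,\frac v{1-\delta}\Big).
\end{align}
In both cases below, Proposition \ref{realize}(iii) shows that the angle condition of Lemma \ref{crit} holds w.h.p.\ with a constant $c_0$.

\paragraph{Success when $\nu<\delta$:} Consider $\phi=\mathbf 1_{\{x=0\}}\clip_{1-\epsilon}(sq)+\sgn x-\mu x$, and let
$$\Delta(s,\epsilon)=(\E\phi')^2-\delta\beta^2-(1-\delta)\E\phi^2.$$
At $(s,\epsilon)=(1/\tau,0)$ we have $\phi=\pi_\tau/\tau$ and $\E\phi'=(1-\nu)/\tau$. Also $\E\pi_\tau^2=1-2\nu+J=1-\nu-\kappa\tau^2$. Hence
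$$\Delta(1/\tau,0)=(1-\nu)(\delta-\nu)/\tau^2>0.$$
With $\delta_*=\delta$, the second condition in (\ref{conds}) reads $(1-\rho)\PP(s|G|<1-\epsilon)>1-\delta$. It holds at $(1/\tau,0)$, where the left side is $1-\nu$. Fix $\epsilon>0$ so small that both strict inequalities hold at $(1/\tau,\epsilon)$. Decreasing $s$ preserves the second one, while $\Delta(0,\epsilon)<0$. So some $s\in(0,1/\tau)$ satisfies (\ref{conds}) with $\gamma=1$.

Since $\delta>\nu>\rho$, Proposition \ref{rigid} applies. Use Proposition \ref{realize} with $\bP_*=\bP_{\bz}$ and $C_1=C_0+1$, and put $\bv=\bw+\mu\bx$. Then $\bv_S=\sgn(\bx_S)$ and $\|\bv_{S^c}\|_\infty\le1-\epsilon$. Moreover, $\bv$ lies within $\sqrt n\exp(-(\log\log n)^{C_1})$ of $\ba+\bP_{\bz}\bp/\delta\in\calK^\perp$. Lemma \ref{crit} gives exact recovery.

\paragraph{Failure when $\nu>\delta$:} Take $\bP_*=\bI-\bP_{\bz}$ and $\phi=q-\pi_\tau$. Then $\E\phi'=\E(\phi')^2=\nu$ and $\E\phi^2=J$. The second condition in (\ref{conds}) is $\delta\nu<\nu^2$, which holds. The first defines $\gamma$, and (\ref{opt}) gives
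$$\gamma^2\beta^2=\frac{\nu^2-\delta J}{1-\delta}>\frac{\delta\kappa\tau^2}{1-\delta}=\frac{\kappa^2\tau^2}{\beta^2}.$$
Thus $\gamma\beta^2>\kappa\tau$. Let $\bu=\gamma\bb+\bP_*\bp/\delta_*\in\ker\bP_{\bz}$ and $\bh=\bu-\bx\ip{\ba}{\bu}/\ip{\ba}{\bx}\in\calK$. By (iii), $\ip{\ba}{\bu}/\ip{\ba}{\bx}\to\gamma\beta^2/\mu$. By (i) and (ii), for each fixed $t>0$,
$$\tfrac1n\|\bx+t\bh\|_1\to\E\big|X+t(\phi-\gamma\beta^2X/\mu)\big|.$$
By (\ref{nuJ}) and (\ref{opt}), the right derivative of this limit at $t=0$ is
$$\E\big[\sgn(X)\phi+\mathbf 1_{\{X=0\}}|\phi|\big]-\gamma\beta^2=\kappa\tau-\gamma\beta^2<0.$$
So for a small fixed $t$, w.h.p.\ $\|\bx+t\bh\|_1\le\|\bx\|_1-cn$. Lemma \ref{crit} completes the proof. \qed

\subsection{Products of Time and Frequency Multipliers}\label{tools}
This subsection contains the estimates used for both propositions.

\paragraph{Conventions:} An integer is \emph{short} if it is at most $(\log\log n)^C$. The symbol $\Lambda$ denotes a deterministic quantity at most $\exp((\log\log n)^C)$, which may change between lines. A short power of $\Lambda$ is again of this form, and $\Lambda=n^{o(1)}$. We write $Y\prec\epsilon$ if, for each fixed $C$, we have $\|Y\|_{L^r}\le\Lambda\epsilon$ with $r=C\log n$. All such bounds are uniform in the indices involved. They are stable under products of two factors, and under maxima of $n^{O(1)}$ variables obeying the same bound. They imply $|Y|\le\Lambda\epsilon$ with probability at least $1-n^{-C}$.

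\paragraph{Gaussian representation:} Let $\bxi=(\bg,\bq^0,\bm\eta)\in\R^n\times\R^n\times\R^{\calF}$ be standard Gaussian. Realize $\Omega=\{\omega:\eta_\omega\le t_\delta\}$, where $t_\delta=\infty$ if $\delta=\frac12$. Let $\chi$ be odd and nondecreasing with $\chi(G)$ distributed as $X$. Then $|\chi(t)|\le C(1+|t|)$. Given a small $\theta\ge1/\Lambda$, truncate $\chi$ at $\pm\theta^{-1/4}$, mollify at scale $\theta$, and rescale. By monotonicity, this gives a smooth odd $\tilde\chi$ with
$$\E\tilde\chi(G)^2=1,\qquad\|\tilde\chi(G)-\chi(G)\|_{L^2}\le\theta^c,\qquad|\tilde\chi|,|\tilde\chi'|,|\tilde\chi''|\le\theta^{-C}.$$
We write $\by=\tilde\chi(\bg)$ for the smoothed signal.

We use three standard facts about smooth functions of $\bxi$ \cite{LT,NP}. The first is the Poincar\'e inequality $\|Y-\E Y\|_{L^r}\le C\sqrt r\,\|\,\|\nabla Y\|_2\|_{L^r}$ for $r\ge2$. The other two are
\begin{align}
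\Cov(Y,Y')&=\int_0^1\E\ip{\nabla Y(\bxi_s)}{\nabla Y'(\bxi)}\,ds,\label{cov}\\
\E[\varphi(g_j)Y]&=\E[\varphi^\natural(g_j)\,\partial_{g_j}Y].\label{stein}
\end{align}
In (\ref{cov}), $\bxi_s=s\bxi+\sqrt{1-s^2}\,\bxi'$ with $\bxi'$ an independent copy. In (\ref{stein}), $\varphi$ is bounded with $\E\varphi(G)=0$, and $\varphi^\natural(t)=e^{t^2/2}\int_t^\infty\varphi(s)e^{-s^2/2}ds$. Both $\varphi^\natural$ and its derivative are bounded by $C\|\varphi\|_\infty$.

\paragraph{Letters and words:} The \emph{time basis} $\calB_{\rm t}$ is the standard basis. The \emph{frequency basis} $\calB_{\rm f}$ is the real orthonormal Fourier basis, and $\calB_{\rm f}^+=\calB_{\rm f}\setminus V_0$. Inner products between the two bases are at most $\sqrt{2/n}$ in absolute value.

A \emph{letter} is a smooth $n\times n$ matrix function $\bD(\bxi)$ with the following properties.
\begin{itemize}
\item It is of \emph{time type} (diagonal) or of \emph{frequency type} (it preserves each $V_\omega$ and is a deterministic scalar on $V_0$).
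\item Everywhere, $\|\bD\|_{op}\le\Lambda$ and $\|\partial_{\bh}\bD\|_F\le\Lambda\|\bh\|_2$ for all directions $\bh$.
\item A cyclic shift of $(\bg,\bq^0)$ conjugates $\bD$ by the same shift.
\end{itemize}
A time letter is \emph{centered} if $\E\bD=0$, and a frequency letter is \emph{centered} if $\|\E\bD\|_F\le\Lambda$. A \emph{word} is a product of a short, positive number of centered letters of alternating types. Transposes of words are words. A letter is \emph{simple} if it equals $\diag(\varphi(g_j))$, or if its block on $V_\omega$ equals $\varphi(\hat y_\omega,\eta_\omega)$, where $\varphi$ and its gradient are bounded by $\Lambda$.

The letters of a word need not be independent. Nevertheless, words have small entries.

\begin{lem}\label{word}
Let $\bW=\bD_1\cdots\bD_k$ be a word, and let $\bc$ range over the basis of type opposite to $\bD_1$. There are deterministic $\epsilon_{\bc}$ with $\sum_{\bc}\epsilon_{\bc}^2\le1$ such that $\ip{\bc}{\bW\bv}\prec\epsilon_{\bc}$ for all deterministic unit vectors $\bv$. Moreover, $\ip{\bc}{\bW\bv}\prec n^{-1/2}$ if
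\begin{center}
(a) $\bc\in\calB_{\rm t}$,\qquad or\qquad (b) $\bc\in\calB_{\rm f}^+$ and all the letters are simple.
\end{center}
\end{lem}

\begin{proof}
Let $L\ge2$ bound the letters and their derivatives. Let $r=\log^2n$, and put $e_{\bc}(\bW)=\sup_{\bv}\|\ip{\bc}{\bW\bv}\|_{L^r}$. Write $\bW=\bW_{<j}\bD_j\bW_{>j}$. Since $\partial_{\bh}\bD_j$ has blocks of size at most two, Cauchy--Schwarz gives
\begin{align}\label{grad}
|\ip{\bc}{\bW_{<j}(\partial_{\bh}\bD_j)\bu}|\le CL\|\bh\|_2\|\bu\|_2\max_{\bd}|\ip{\bc}{\bW_{<j}\bd}|
\end{align}
for every $\bu$, where $\bd$ ranges over the basis of the type of $\bD_j$. For $j=1$ the maximum is at most $\sqrt{2/n}$. The Poincar\'e inequality yields
\begin{align}\label{fluct}
e_{\bc}(\bW)\le\|\E\bW^\top\bc\|_2+C\sqrt r\,L^k\Big(n^{-1/2}+\sum_{j=2}^ke_{\bc}(\bW_{<j})\Big).
\end{align}
Now $\sum_{\bc}\|\E\bW^\top\bc\|_2^2=\|\E\bW\|_F^2$. For $k=1$ this is at most $\Lambda$ by centering. For $k\ge2$, compute the Frobenius norm in the basis of the type of $\bD_1$. For $\bd$ in that basis, $\bD_1^\top\bd$ is a combination of at most two basis vectors from the same block. Hence
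$$\|\E\bW\|_F^2\le CL^2\sum_{\bd}e_{\bd}(\bW_{>1})^2.$$
Thus each additional letter multiplies the bound on $(\sum_{\bc}e_{\bc}^2)^{1/2}$ by at most $C\sqrt r\,kL^k$. Since $k$ is short, the first claim follows. By shift invariance, $e_{\bc}$ is constant on $\calB_{\rm t}$, which gives (a).

For (b) we again use induction on $k$, losing a factor $\Lambda$ at each step. By (\ref{fluct}), it suffices to show $|\E\ip{\bc}{\bW\bv}|\le\Lambda n^{-1/2}$. Let $\bD_1=\diag(\varphi(g_i))$ and $\bW'_j=\bD_2\cdots\bD_{j-1}$. By (\ref{stein}),
$$\E\ip{\bc}{\bW\bv}=\sum_{j=2}^k\E\sum_ic_i\,\varphi^\natural(g_i)\ip{\be_i}{\bW_j'(\partial_{g_i}\bD_j)\bW_{>j}\bv}.$$
If $\bD_j$ is a time letter, the inner sum is at most $\Lambda\max_i|(\bW_j')_{ii}|$, which is $\prec n^{-1/2}$ by (a).

If $\bD_j$ is a frequency letter, then $\partial_{g_i}\bD_j=\tilde\chi'(g_i)\sum_{\bd\in\calB_{\rm f}^+}d_i\bD_{j,\bd}$. Here $\bD_{j,\bd}$ has norm at most $\Lambda$ and is supported on the plane containing $\bd$. Put $\bm\Delta=\diag(\varphi^\natural\tilde\chi'(g_i))$, and let $\odot$ be the entrywise product. The inner sum equals $\sum_{\bd}\ip{\bc\odot\bd}{\bm\Delta\bW'_j\bD_{j,\bd}\bW_{>j}\bv}$. By Cauchy--Schwarz it is at most
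\begin{align}\label{twist}
\Lambda\Big(\sum_{\bd,\bd'}\ip{\bc\odot\bd}{\bm\Delta\bW_j'\bd'}^2\Big)^{1/2},
\end{align}
where $\bd,\bd'\in\calB_{\rm f}^+$ range over pairs in a common plane. Note that $\|\bc\odot\bd\|_2\le\sqrt{2/n}$. Split $\bm\Delta$ into a scalar and a simple centered letter. Each resulting word is shorter than $\bW$ and ends with a time letter. By the induction hypothesis for its transpose, it contributes $\prec1/n$ to each inner product. What remains, when $j=2$, is a scalar multiple of $\ip{\bc\odot\bd}{\bd'}$. If $\bc\in V_\omega$ and $\bd,\bd'\in V_{\omega'}$, this vanishes unless $2\omega'\equiv\pm\omega\pmod n$, which happens for $O(1)$ planes. So (\ref{twist}) is $\prec n^{-1/2}$.
\end{proof}

The next lemma is a form of the second-order Poincar\'e inequality \cite{Cha,NPR}. We write $W_p$ for the Wasserstein distance.

\begin{lem}\label{clt}
Let $Y(\bxi)$ be a smooth, centered, $\Lambda$-Lipschitz vector of bounded dimension with $\|\nabla^2Y_i\|_{op}\prec\epsilon$. Let $Y^G$ be centered Gaussian with the same covariance. Then
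$$|\E\Psi(Y)-\E\Psi(Y^G)|\le\Lambda\epsilon\|\nabla^2\Psi\|_\infty,\qquad W_2(Y,Y^G)\le\Lambda\epsilon^{1/6}.$$
\end{lem}

\begin{proof}
Let $T_{ij}=\int_0^1\ip{\E_{\bxi'}\nabla Y_i(\bxi_s)}{\nabla Y_j(\bxi)}ds$. By (\ref{cov}), $\E T_{ij}=\Cov(Y_i,Y_j)$ and $\E[Y_i\Psi(Y)]=\sum_j\E[T_{ij}\partial_j\Psi(Y)]$. By the Poincar\'e inequality, $T_{ij}$ has standard deviation at most $\Lambda\epsilon$. Differentiating $\E\Psi(\sqrt t\,Y+\sqrt{1-t}\,Y^G)$ in $t$, with $Y^G$ independent, gives the first bound. Mollifying a Lipschitz function at scale $\sqrt\epsilon$ gives $W_1\le\Lambda\sqrt\epsilon$. Fourth moments are at most $\Lambda$, so $\|\cdot\|_{L^2}\le\|\cdot\|_{L^1}^{1/3}\|\cdot\|_{L^4}^{2/3}$ gives the second bound.
\end{proof}

The last lemma will show that at most one direction escapes the argument for Proposition \ref{rigid}. Let $\mathcal D$ be the space of matrices that preserve each $V_\omega$ and vanish on $V_0$.

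\begin{lem}\label{schur}
Let $\bE,\bGa_0$ be simple centered time letters, and let $\bH$ be a symmetric simple centered frequency letter. Let $\bW=\bE(\bH\bE)^k$ with $k\ge0$ short. With probability at least $1-n^{-c}$,
$$|\tr(\bD^\top\bW\bD\bGa_0)|\le n^{-c}\|\bD\|_F^2\qquad\text{for all }\bD\in\mathcal D\text{ with }\tr\bD=0.$$
\end{lem}

\begin{proof}
The matrices $\bc\bd^\top$, with $\bc,\bd\in\calB_{\rm f}^+$ in a common plane, form an orthonormal basis of $\mathcal D$ of size at most $2n$. In this basis the quadratic form has the symmetric matrix $\bZ/n$, where
$$Z_{(\bc,\bd),(\bc',\bd')}=n\ip{\bc}{\bW\bc'}\ip{\bd}{\bGa_0\bd'}\prec1$$
by Lemma \ref{word}(b). By the transpose of (\ref{grad}), the Jacobians of $\bW\bc'$ and $\bGa_0\bd'$ in $\bxi$ have operator norm $\prec n^{-1/2}$. So the Jacobian of each column of $\bZ$ has operator norm $\prec1$.

\emph{Fluctuation.} Let $\bar\bZ=\bZ-\E\bZ$. Apply (\ref{cov}) and the product rule to
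$$\E\tr\bar\bZ^4=\sum_{i_1,i_2,i_3,i_4}\Cov\big(Z_{i_1i_2},\ \bar Z_{i_2i_3}\bar Z_{i_3i_4}\bar Z_{i_4i_1}\big).$$
Bound the two undifferentiated factors by the largest entry of $|\bar\bZ|$. The differentiated factor does not involve one of $i_1,i_2$, say $i_1$. If $\bh$ is its gradient, the Jacobian bound and Cauchy--Schwarz give $\sum_{i_1}|\ip{\nabla Z_{i_1i_2}(\bxi_s)}{\bh}|\prec\sqrt n$. Hence $\E\tr\bar\bZ^4\le\Lambda n^{7/2}$, and $\|\bar\bZ\|_{op}\le n^{1-c}$ with probability at least $1-n^{-c}$.

\emph{Mean, for $k\ge1$.} Let $\bD,\bD'\in\mathcal D$ be deterministic with coordinates bounded by one. Then
$$\tr(\bD'^\top\bW\bD\bGa_0)=\sum_iE_{ii}\,\ip{\be_i}{(\bH\bE)^k\bD\bGa_0\bD'^\top\be_i}.$$
Each inner product has gradient $\prec n^{-1/2}$, by (\ref{grad}) and Lemma \ref{word}(a). For the derivative of $\bGa_0$, that lemma is applied to the deterministic vectors $\bD\be_j$. Since $\E E_{ii}=0$, the Poincar\'e inequality bounds the expected trace by $\Lambda\sqrt n$. Equivalently,
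$$|\ip{\bu'}{(\E\bZ)\bu}|\le\Lambda n^{3/2}\|\bu\|_\infty\|\bu'\|_\infty.$$
Taking $\bu,\bu'$ to be columns of $\E\bZ$ bounds the entries of $(\E\bZ)^3$ by $\Lambda n^{3/2}$. So $\tr(\E\bZ)^4\le\Lambda n^{7/2}$, and $\|\E\bZ\|_{op}\le n^{1-c}$.

\emph{Mean, for $k=0$.} By independence, $\E\tr(\bD^\top\bE\bD\bGa_0)=\E[E_{00}(\bGa_0)_{00}]\sum_jD_{jj}^2$. For $\bD\in\mathcal D$,
$$D_{jj}=\frac{\tr\bD}n+\frac1n\sum_{\omega\in\calF}\Re\big(d_\omega e^{4\pi\mathrm i\omega j/n}\big),\qquad\text{with }\sum_\omega|d_\omega|^2\le C\|\bD\|_F^2.$$
The map $\omega\mapsto\pm2\omega$ has bounded multiplicity modulo $n$. So if $\tr\bD=0$, Parseval's identity gives $\sum_jD_{jj}^2\le C\|\bD\|_F^2/n$.
\end{proof}

\subsection{Proof of Proposition \ref{realize}}\label{prealize}
Realize $\bx=\chi(\bg)$. Let $T=\lceil(\log\log n)^{C_1+1}\rceil$ and $\theta=e^{-T^2}$, and write $\|\bu\|_*=(\E\|\bu\|_2^2/n)^{1/2}$. All iteration indices below are at most $T+1$.

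\paragraph{The iteration:} Let $f_*(q,g)=\phi(q,\chi(g))-\alpha q$. Under independent standard Gaussian arguments,
\begin{align}\label{fstar}
\E[qf_*]=\E[\chi(g)f_*]=0,\qquad\E f_*^2=\E\phi^2-\alpha^2,\qquad\E(\partial_qf_*)^2=\E(\phi')^2-\alpha^2.
\end{align}
Obtain $f$ from $f_*$ by mollifying $\phi_0$, $\mathbf 1_{\{\chi=0\}}$ and $\sgn\chi$ at scale $\theta$, and by replacing the remaining $\chi$ by $\tilde\chi$. Then $f$ is odd and $C$-Lipschitz in $q$. Its first two derivatives are bounded by $\theta^{-C}$, and $\sup_q|f-f_*|$ has $L^2$ norm at most $\theta^c$.

At frequency $\omega$, the coefficient of $\bb$ and the block of $\bP_*/\delta_*-\bI$ are functions of $(\hat x_\omega,\eta_\omega)$. Call them $\mathsf b$ and $\mathsf H$. For example, $\mathsf b(y,\eta)=\lambda\mathbf 1_{\{\eta\le t_\delta\}}\sign(y)-\mu y$. If $(Z,\eta)$ is standard Gaussian in $\R^2\times\R$, then $\E|Z|=\sqrt{\pi/2}$, and rotation invariance gives
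\begin{align}\label{bH}
\E[\mathsf bZ^\top]=0,\qquad\E|\mathsf b|^2=2\beta^2,\qquad\E\mathsf H=0,\qquad\E\mathsf H^2=\frac{1-\delta_*}{\delta_*}\bI_2.
\end{align}
Obtain $\tilde{\mathsf b}$ and $\tilde{\mathsf H}$ by mollifying the indicator at scale $\theta$ and replacing $\sign(y)$ by $y/\sqrt{|y|^2+\theta^2}$. Starting from $\bq^0$, define
\begin{align*}
p_j^t&=f(q_j^t,g_j)-a_tq_j^t-a_t'y_j,\\
\hat q_\omega^{t+1}&=h_t(\hat p^t_\omega,\hat y_\omega,\eta_\omega)-\mathsf B_{t,\omega}\hat p^t_\omega-\mathsf C_{t,\omega}\hat y_\omega,\qquad \bq^{t+1}\in V_0^\perp,\\
h_t(p,y,\eta)&=\frac1\alpha\Big[\gamma\tilde{\mathsf b}(y,\eta)+\tilde{\mathsf H}(y,\eta)\frac{p}{\sqrt{1+\theta^2|p|^2/\ell_t^2}}\Big].
\end{align*}
Here $\ell_t$ is the larger of one and the Lipschitz constant of $\bxi\mapsto\bp^t$. The deterministic corrections are $a_t=\E\partial_qf$, $\mathsf B_{t,\omega}=\E\partial_ph_t$ and $\mathsf C_{t,\omega}=\E\partial_yh_t$, evaluated at the actual iterates. The number $a_t'$ is chosen so that $\E p^t_jy_j=0$.

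The function $h_t$ is $C$-Lipschitz in $p$, and its first two derivatives are at most $\theta^{-C}\ell_t$. Hence $\ell_{t+1}\le\theta^{-C}\ell_t$, and all iterates are $\Lambda$-Lipschitz. They commute with cyclic shifts, because $h_t$ commutes with rotations of $(p,y)$. They are odd in $(\bg,\bq^0)$, so they are centered and uncorrelated with $\bm\eta$. In particular, their components in $V_0$ have $\|\cdot\|_*\le\Lambda n^{-1/2}$. The same is true of $\bx$. The one-step Jacobians
$$\bA_t=\partial\bp^t/\partial\bq^t,\qquad\bB_t=\partial\bq^{t+1}/\partial\bp^t,\qquad\bC_t=\partial\bq^{t+1}/\partial\by$$
are centered letters. The first is of time type and the other two are of frequency type.

\paragraph{Gaussian approximation:} The iteration is a composition of linear maps and of layers that act site by site, where a site is a coordinate or a frequency. The layers output $\by$, $\bp^s$ and $\bF\bq^{s+1}$. The term $a_s'y_j$ is counted in the layer for $\bp^s$, as a function of $g_j$. For a scalar output $Y$, the chain rule gives
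$$\partial_{\bh}\partial_{\bh'}Y=\sum_{\text{layers}}\ \sum_{\text{sites }i}\Big\langle\frac{\partial Y}{\partial\,\mathrm{out}_i},\ \nabla^2\mathrm{out}_i\,[\partial_{\bh}\mathrm{in}_i,\partial_{\bh'}\mathrm{in}_i]\Big\rangle.$$
All inputs are $\Lambda$-Lipschitz, so $\|\nabla^2Y\|_{op}\le\Lambda\max|\partial Y/\partial\,\mathrm{out}_i|$.

For $Y=q^t_j$ with $t\ge1$, the gradient of $Y$ in the output of a layer is either $\be_j$, read in the frequency basis, or a short sum of vectors $\bW^\top\be_j$. Here $\bW$ is a word such as $\bB_{t-1}\bA_{t-1}\cdots\bA_{s+1}\bC_s$, which starts with a frequency letter. Lemma \ref{word}(a) gives $\|\nabla^2q^t_j\|_{op}\prec n^{-1/2}$. In the same way, the first part of Lemma \ref{word} gives $\|\nabla^2\hat p^t_\omega\|_{op}\prec\epsilon_\omega$, for deterministic $\epsilon_\omega\ge n^{-1/2}$ with $\sum_\omega\epsilon_\omega^2\le C$.

Next, $\partial_{g_j}\bq^t$ is a short sum of vectors $\bW\be_j$ with coefficients bounded by $\Lambda$, where each $\bW$ is a word ending in a frequency letter. The same holds for $\partial_{g_j}\bp^t$, up to a multiple of $\be_j$. Apply Lemma \ref{word}(a) to the transposes. Gaussian integration by parts gives $|\E q_j^tg_j|\le\Lambda n^{-1/2}$, and (\ref{stein}) gives $|\E\ip{\bv}{\bp^t}y_j|\le\Lambda n^{-1/2}$ for unit $\bv\perp\be_j$. Since $\E p^t_jy_j=0$, we obtain $\|\E\,\bp^t\by^\top\|_F\le\Lambda$. After enlarging the $\epsilon_\omega$, the covariance of $\hat p^t_\omega$ with $\hat y_\omega$ is thus at most $\Lambda\epsilon_\omega$.

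Let $\sigma_t=\|\bq^t\|_*$. The covariance of $\hat y_\omega$ is $\bI_2$. Lemma \ref{clt} now provides two couplings.
\begin{itemize}
\item[(T)] The vector $(q^t_j,q^{t+1}_j,g_j)$ is within $n^{-c}$ in $L^2$ of a Gaussian vector $(\sigma_tG_0,\sigma_{t+1}G_1,G_2)$. Each $G_i$ is standard, and $G_2$ is independent of $(G_0,G_1)$.
\item[(F)] The vector $(\hat p^t_\omega,\hat p^{t+1}_\omega,\hat y_\omega,\eta_\omega)$ is within $\Lambda\epsilon_\omega^c$ in $L^2$ of a centered Gaussian vector $(U,U',Z,\eta)$. The pair $(U,U')$ has the covariance of $(\hat p^t_\omega,\hat p^{t+1}_\omega)$, and $(Z,\eta)$ is standard and independent of it.
\end{itemize}
By Jensen's inequality, the mean square of $\Lambda\epsilon_\omega^c$ over $\omega$ is at most $n^{-c'}$.

\paragraph{State evolution:} Suppose $e_t=|\sigma_t-1|\le\frac12$. By (T) and integration by parts,
$$a_t=\sigma_t^{-1}\E[G_0f(\sigma_tG_0,G_2)]+O(n^{-c}).$$
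By (\ref{fstar}), both $a_t$ and $a_t'$ are $O(e_t+\theta^c)$. Therefore
\begin{align}\label{timeapprox}
\|p_j^t-f_*(G_0,G_2)\|_{L^2}+\|p_j^t-f_*(q_j^t,g_j)\|_{L^2}\le C(e_t+\theta^c).
\end{align}
On the frequency side, $\E|U|^2\le2\ell_t^2$ by the Poincar\'e inequality. So the truncation in $h_t$ changes $U$, and the derivative in $U$, by a relative amount $O(\theta^2)$ in $L^2$. The truncated $U$ is centered and independent of $(Z,\eta)$. By (F) and (\ref{bH}), the matrices $\mathsf B_{t,\omega}$ and $\mathsf C_{t,\omega}$ are then $O(\theta^c+\Lambda\epsilon_\omega^c)$. Hence
\begin{align}\label{freqapprox}
\big\|\alpha\hat q_\omega^{t+1}-\gamma\mathsf b(Z,\eta)-\mathsf H(Z,\eta)U\big\|_{L^2}\le C\theta^c(1+\|U\|_{L^2})+\Lambda\epsilon_\omega^c.
\end{align}
Summing squares over $\omega$ and using (\ref{bH}) gives
$$\alpha^2\sigma_{t+1}^2=\gamma^2\beta^2+\frac{1-\delta_*}{\delta_*}\|\bp^t\|_*^2+O(\theta^c).$$
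By (\ref{fstar}), (\ref{timeapprox}) and the first condition in (\ref{conds}), this implies $e_{t+1}\le C(e_t+\theta^c)$. Since $e_0=0$, we get $e_t\le C^t\theta^c\le e^{-c'T^2}$ throughout.

\paragraph{Contraction:} Expand $f_*$ in Hermite polynomials of its first argument, and use $1-s^k\le k(1-s)$ for $s\in[-1,1]$. This gives
$$\E\big(f_*(G_1,G_2)-f_*(G_0,G_2)\big)^2\le\E(\partial_qf_*)^2\ \E(G_1-G_0)^2.$$
Apply (\ref{timeapprox}) and (\ref{freqapprox}) at steps $t$ and $t+1$, and take differences. We obtain
$$\|\bq^{t+2}-\bq^{t+1}\|_*\le r_0\|\bq^{t+1}-\bq^t\|_*+e^{-cT^2},\qquad r_0^2=\frac{1-\delta_*}{\delta_*\alpha^2}\big(\E(\phi')^2-\alpha^2\big).$$
The second condition in (\ref{conds}) says exactly that $r_0<1$. So $\|\bq^{T+1}-\bq^T\|_*\le Ce^{-cT}$.

\paragraph{Conclusion:} Take $\bq=\bq^T$ and $\bp=\bp^T$. In coupling (F), $\|\hat x_\omega-Z\|_{L^2}\le C\theta^c+\Lambda\epsilon_\omega^c$. We have $|\sign y-\sign Z|\le2\min(1,|y-Z|/|Z|)$ and $\PP(|Z|\le s)\le s^2$. So $\sign\hat x_\omega-\sign Z$ obeys a bound of the same form in $L^4$. Thus (\ref{freqapprox}) stays valid, with a smaller $c$, when $(Z,\eta,U)$ on its left side is replaced by $(\hat x_\omega,\eta_\omega,\hat p^t_\omega)$. Consequently
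$$\|\alpha\bq^{T+1}-\gamma\bb-(\bP_*/\delta_*-\bI)\bp\|_*\le e^{-cT^2}.$$
By (\ref{timeapprox}), also $\|\bw-\alpha\bq^T-\bp\|_*\le e^{-cT^2}$. These two bounds, the contraction estimate and Markov's inequality prove (i).

For Lipschitz $\Psi$, the average $\frac1n\sum_j\Psi(q_j,g_j)$ is $\Lambda n^{-1/2}$-Lipschitz in $\bxi$, so it concentrates at its mean. By (T), the empirical law of $(q_j,g_j)$ converges in $W_1$ to the standard Gaussian. The map $(q,g)\mapsto(\phi(q,\chi(g)),\chi(g))$ is almost everywhere continuous and has linear growth, so (ii) follows.

For (iii), $\|\ba\|_2^2=\lambda^2m$ and $\lambda^2\delta=\mu^2+\beta^2$. Also
$$\ip{\ba}{\bp}=\lambda\sum_{\omega\in\Omega}\Re(\bar z_\omega\hat p_\omega),\qquad\ip{\ba}{\bx}=\lambda\sum_{\omega\in\Omega}|\hat x_\omega|.$$
By (F), their means are $o(n)$ and $\mu n+o(n)$. Replace $\bx$ by $\by$, and smooth and truncate as in $h_T$. This changes each sum by $o(n)$ in $L^1$ and makes it $\Lambda\sqrt n$-Lipschitz in $\bxi$. So both sums concentrate. \qed

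\subsection{Proof of Proposition \ref{rigid}}\label{prigid}
Let $K=\lceil(\log\log n)^2\rceil$ and $\theta=e^{-K}$. Call a quantity \emph{negligible} if it is $O(e^{-cK})$. This property survives multiplication by fixed powers of $\log n$. For an $\epsilon_0=1/\Lambda$ chosen below, let
$$\mathcal U=\{\bu\in\ker\bP_{\bz}:\ \|\bu\|_2=1,\ \|\bu_{S^c}\|_1\le\epsilon_0\sqrt n\}.$$
We will find a random linear functional $\ell$ that w.h.p.\ has no zero on $\mathcal U$. This suffices. Indeed, $\bx/\|\bx\|_2\in\mathcal U$, so $\ell(\bx)\ne0$. For $\bu\in\ker\bP_{\bz}$, the vector $\bu'=\bu-\bx\,\ell(\bu)/\ell(\bx)$ lies in $\ker\bP_{\bz}\cap\ker\ell$ and agrees with $\bu$ on $S^c$. Hence $\|\bu'\|_2\le\|\bu_{S^c}\|_1/(\epsilon_0\sqrt n)$.

\paragraph{Sign flips and cutoffs:} Realize $\bx$ by flipping each sign of $\chi(\bg)$ independently with probability $\varsigma=\log^{-10}n$. By symmetry, $\bx$ has the right law. Write the signs as $1-2\varsigma+\zeta_j$. The $\zeta_j$ are centered, bounded by $2$, independent of $\bxi$, and have variance $4\varsigma(1-\varsigma)$. Then
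$$\bx=(1-2\varsigma)\by+\bx'+\bx'',\qquad x_j'=\zeta_j\chi(g_j),\qquad\bx''=(1-2\varsigma)(\chi(\bg)-\by).$$
Each of $\by,\bx',\bx''$ has independent symmetric entries. For such a vector $\bu$, Hoeffding's inequality conditional on the magnitudes gives $\|\bF\bu\|_\infty\le C\|\bu\|_2\sqrt{\log n/n}$ w.h.p. So, by Markov's inequality, w.h.p.
\begin{align}\label{sup}
\|\bF\by\|_\infty\le\log n,\qquad\|\bF\bx'\|_\infty\le\log^{-4}n,\qquad\|\bF\bx''\|_\infty\text{ is negligible}.
\end{align}
Also $\|\chi(\bg)\|_\infty\le\log n$ w.h.p.

Fix $\rho<\rho_1<\delta_1<\delta$. Choose fixed smooth functions $\varphi_1,\varphi_2,\varphi_3:\R\to[0,1]$ with bounded derivatives such that
$$\varphi_1=1\text{ on }\{\chi\ne0\},\quad\varphi_1\varphi_2=0,\quad\E\varphi_2(G)\ge1-\rho_1,\quad\varphi_3\le\chi^2,\quad\bar\gamma:=\E\varphi_3(G)>0.$$
Put
$$\bPi=\diag(\varphi_1(g_j)),\qquad\bE=\frac{\diag(\varphi_2(g_j))}{\E\varphi_2(G)}-\bI,\qquad\bGa=\diag(\varphi_3(g_j)).$$
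Choose $t_1<t_2<t_3<t_4<t_\delta$ with $\PP(G\le t_1)>2\delta_1$. We use two smooth cutoffs $\iota:\R\to[0,1]$. The \emph{inner} one equals $1$ below $t_1$ and $0$ above $t_2$. The \emph{outer} one equals $1$ below $t_3$ and $0$ above $t_4$.

For either cutoff and a small constant $\theta_0>0$, define $\bB_{\bu}:\R^n\to\R^{\calF}$ by
$$(\bB_{\bu}\bv)_\omega=\varrho_\omega\,\Im(\overline{\hat u_\omega}\,\hat v_\omega),\qquad\varrho_\omega=\frac{\iota(\eta_\omega)}{\sqrt{|\hat y_\omega|^2+\theta_0^2}}\le C.$$
Row $\omega$ of $\bB_{\bu}$ lies in $V_\omega$ and has norm $\varrho_\omega|\hat u_\omega|$. Thus $\|\bB_{\bu}\|_{op}\le C\|\bF\bu\|_\infty$ and $\|\bB_{\bu}\|_F\le C\|\bu\|_2$. Also $\bB_{\bu}\bv=-\bB_{\bv}\bu$. Let $\bA=\bB_{\by}$ and $\bP=\bA^\top\bA$. Every $\bu\in\mathcal U$ satisfies $\bB_{\bx}\bu=0$, that is,
\begin{align}\label{kernel}
(1-2\varsigma)\bA\bu+\bB_{\bx'}\bu+\bB_{\bx''}\bu=0.
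\end{align}
In particular, $\|\bA\bu\|_2\le C\log^{-4}n$ by (\ref{sup}).

The matrix $\bP$ is a simple frequency letter with $0\preceq\bP\preceq\bI$. By Lemma \ref{clt}, for short $j$ each block of $\E\bP^j$ is within $\Lambda n^{-1/2}$ of its value for Gaussian $\hat y_\omega$. That value is a multiple of $\bI_2$ that does not depend on $\omega$. So $\bP^j-\frac1n(\E\tr\bP^j)\bI$ is centered. The block of $\bP$ on $V_\omega$ has eigenvalues $0$ and $\varrho_\omega^2|\hat y_\omega|^2$. We take $\theta_0$ so small that, for large $n$, both $\delta':=\frac1n\E\tr\bP$ and the expected fraction of eigenvalues of $\bP$ in $[\frac12,1]$ are at least $\delta_1$.

\paragraph{Polynomials in $\bPi$ and $\bP$:} Let $\mathsf s,\mathsf p$ be freely independent self-adjoint operators whose laws are the mean spectral measures of $\bPi,\bP$. Let $w$ be a noncommutative polynomial of short degree whose coefficients have absolute sum at most $\Lambda$. We claim that, for $\bc\in\calB_{\rm f}^+$,
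\begin{align}\label{poly}
\ip{\bc}{w(\bPi,\bP)\be_j}\prec n^{-1/2},\qquad\big(\|w(\bPi,\bP)^\top\bc\|_2^2-\|w(\mathsf s,\mathsf p)\|^2\big)_+\prec n^{-1/2}.
\end{align}
Expand $w$ in alternating products of centered powers of the two variables. Multiplying such a product by a variable gives at most three such products, with coefficients bounded by one. So the coefficients of the expansion have absolute sum at most $\Lambda$. Let $w_0(\bP)$ collect the terms without $\bPi$. Apply Lemma \ref{word}(b) to each other term, after moving a leading frequency letter onto $\bc$ if there is one. This gives $\ip{\bc}{(w(\bPi,\bP)-w_0(\bP))\bv}\prec n^{-1/2}$ for deterministic unit $\bv$.

By freeness, $w_0(\mathsf p)$ is the conditional expectation of $w(\mathsf s,\mathsf p)$ onto the algebra of $\mathsf p$. The spectrum of $\bP$ lies almost surely in that of $\mathsf p$. Hence $\|w_0(\bP)\|_{op}\le\|w(\mathsf s,\mathsf p)\|\le\Lambda$. Taking $\bv=\be_j$ proves the first claim. Applying the argument to $ww^*$ with $\bv=\bc$ proves the second.

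Free projections $\mathsf s_1,\mathsf p_1$ with traces $s<t$ satisfy \cite[Sec.~3.6]{VDN}
$$\mathsf s_1\mathsf p_1\mathsf s_1\succeq\big(\sqrt{t(1-s)}-\sqrt{s(1-t)}\big)^2\,\mathsf s_1.$$
Take $\mathsf s_1=\mathbf 1_{\{\mathsf s>0\}}$ and $\mathsf p_1=\mathbf 1_{\{\mathsf p\ge1/2\}}$, so that $s\le\rho_1<\delta_1\le t$. Then
\begin{align}\label{gap}
\|\mathsf s(1-\mathsf p)\|^2\le\|\mathsf s_1(1-\mathsf p_1/2)\mathsf s_1\|\le1-c.
\end{align}

\paragraph{The set $\mathcal U$ is close to a set of small entropy:} Put
$$\bM=\bPi(\bI-\bP),\qquad\bR=\sum_{k<K}\bM^k,\qquad\bV=\bI-\bPi\bR^\top\bP.$$
By (\ref{poly}) and (\ref{gap}), w.h.p.\ all rows of $\bF\bM^K$ and $\bF\bV\bM^K$ have negligible norm. Also, all entries of $\bF\bR$ and $\bF\bV\bR$ are at most $\Lambda_1n^{-1/2}$, for a specific $\Lambda_1\ge1$ of the form $\Lambda$ that serves both cutoffs. Set $\epsilon_0=e^{-K}/\Lambda_1$ and
$$\calE=\big\{\bM^K\bu+\bR\bv:\ \|\bu\|_2\le1,\ \|\bv\|_1\le\epsilon_0\sqrt n\big\}\cap\{\|\cdot\|_2\le2\}.$$
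This set contains $0$ and does not depend on the flips. Equip it with the seminorm $\|\bu\|_{\calE}=\|\bF\bu\|_\infty+\|\bF\bV\bu\|_\infty$. Let $N(t)$ be its covering number at radius $t$, and let $\calJ=\int_0^\infty\sqrt{\log N(t)}\,dt$.

For a negligible $\varepsilon$, the set $\calE$ has radius at most $\varepsilon$, and $\log N(t)\le C\varepsilon^2t^{-2}\log^2n$. This follows from the dual Sudakov inequality for the $\ell_2$ ball and Maurey's bound for the $\ell_1$ ball \cite{LT,RV}. For $t<\varepsilon/\sqrt n$ we use the volume bound $\log N(t)\le n\log(C\varepsilon/t)$ instead. Therefore $\calJ\le C\varepsilon\log^2n$ is negligible.

Multiplying the identity $(\bI-\bM)\bu=(\bI-\bPi)\bu+\bPi\bP\bu$ by $\bR$ gives
\begin{align}\label{u0}
\bu=\bu^0+\bR\bPi\bA^\top\bA\bu,\qquad\bu^0:=\bM^K\bu+\bR(\bI-\bPi)\bu.
\end{align}
For $\bu\in\mathcal U$ we have $\|(\bI-\bPi)\bu\|_1\le\epsilon_0\sqrt n$. Together with (\ref{kernel}), this yields
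\begin{align}\label{near}
\|\bu-\bu^0\|_2\le CK\log^{-4}n,\qquad\bu^0\in\calE.
\end{align}

\paragraph{A lower bound on $\|\bB_{\bu}\|_F$:} Use the inner cutoff, and condition on $\bg$ and on all $\min(\eta_\omega,t_2)$. This determines $\calE$. The indicators $\mathbf 1_{\{\eta_\omega\le t_3\}}$ remain independent, with conditional means at least $c$. After centering, the process $\bu\mapsto\sum_{\eta_\omega\le t_3}|\hat u_\omega|^2$ on $\calE$ has sub-Gaussian increments of size $C\|\bF(\bu-\bu')\|_\infty$. By Dudley's inequality, its expected supremum is at most $C\calJ$. With (\ref{near}), w.h.p.
$$\sum_{\eta_\omega\le t_3}|\hat u_\omega|^2\ge c\|\bF\bu\|_2^2-o(1)\qquad\text{for all }\bu\in\mathcal U.$$
By the law of large numbers, every unit $\bv\in V_0$ has $\|\bv_S\|_2^2\le\rho+o(1)$. Since $\|\bv\|_\infty\le\sqrt{2/n}$, we get $|\ip{\bu}{\bv}|\le\sqrt\rho+o(1)$ for $\bu\in\mathcal U$. Hence $\|\bF\bu\|_2^2\ge1-\rho-o(1)$.

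\emph{From now on we use the outer cutoff.} By (\ref{sup}), we have shown that w.h.p.
\begin{align}\label{lower}
\|\bB_{\bu}\|_F^2\ge c\log^{-2}n\qquad\text{for all }\bu\in\mathcal U.
\end{align}

\paragraph{The effect of the flips:} Let $\bQ=\bI-\bA\bR\bPi\bA^\top$. Then $\|\bQ\|_{op}\le K+1$ and $\bQ^\top\bA=\bA\bV$. By (\ref{u0}), $\bQ\bA\bu=\bA\bu^0$. Apply $\bQ$ to (\ref{kernel}), and use (\ref{sup}) and (\ref{near}). For $\bu\in\mathcal U$ this gives
\begin{align}\label{resid}
\big\|(1-2\varsigma)\bA\bu^0-\bQ\bB_{\bu^0}\bx'\big\|_2\le CK^2\log^{-8}n.
\end{align}
We now condition on $\bxi$ and expand the square, uniformly over $\calE$.

The cross term is a multiple of $\ip{\bB_{\bu}^\top\bA\bV\bu}{\bx'}$, with $\bu\in\calE$. For any $\mathbf s\in\R^{\calF}$ we have $\|\bB_{\bu}^\top\mathbf s\|_2^2=\sum_\omega\varrho_\omega^2|\hat u_\omega|^2s_\omega^2$. Hence, on $\calE$,
$$\|\bB_{\bu}^\top\bA\bV\bu-\bB_{\bu'}^\top\bA\bV\bu'\|_2\le CK\|\bF(\bu-\bu')\|_\infty+C\|\bF\bV(\bu-\bu')\|_\infty.$$
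By Dudley's inequality, the expected supremum of the cross term is at most $CK\calJ\log n$, which is negligible.

For the quadratic term we use \cite[Thm.~3.1]{KMR} in the following form. Let $\mathcal A\ni0$ be a set of matrices with Frobenius radius $d_F$ and with entropy integral $\calJ_{\mathcal A}$ in operator norm. Then
$$\E\sup_{\mathbf T\in\mathcal A}\big|\|\mathbf T\bm\zeta\|_2^2-\E\|\mathbf T\bm\zeta\|_2^2\big|\le C\calJ_{\mathcal A}(\calJ_{\mathcal A}+d_F).$$
That theorem assumes independent centered sub-Gaussian entries of unit variance. To apply it, add independent Gaussians to the $\zeta_j$ and then remove them by Jensen's inequality. The constant is therefore absolute. Take $\mathcal A=\{\bQ\bB_{\bu}\diag(\chi(\bg)):\bu\in\calE\}$. Then $d_F\le CK\log n$ and $\calJ_{\mathcal A}\le CK\calJ\log n$, so the deviation is negligible. Since $\varphi_3\le\chi^2$, the conditional mean of $\|\bQ\bB_{\bu}\bx'\|_2^2$ is at least $\varsigma\|\bQ\bB_{\bu}\bGa^{1/2}\|_F^2$.

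Thus (\ref{resid}) implies that w.h.p.\ $\varsigma\|\bQ\bB_{\bu^0}\bGa^{1/2}\|_F^2\le CK^4\log^{-16}n$ for all $\bu\in\mathcal U$. Using (\ref{near}) once more,
\begin{align}\label{small}
\|\bQ\bB_{\bu}\bGa^{1/2}\|_F\le CK^2\log^{-3}n\qquad\text{for all }\bu\in\mathcal U.
\end{align}

\paragraph{Only one direction survives:} Define
$$\bH=\bP/\delta'-\bI,\qquad\bN=\sum_{k<K}\bE(\bH\bE)^k,\qquad\bY=\bI+\bA\bN\bA^\top/\delta'.$$
The letters $\bE$ and $\bH$ are simple and centered. Let $\sigma_E^2=\frac1n\E\tr\bE^2$ and $\sigma_H^2=\frac1n\E\tr\bH^2$. Then
$$\sigma_E^2\sigma_H^2\le\frac{\rho_1}{1-\rho_1}\cdot\frac{1-\delta_1}{\delta_1}<1.$$
Let $\bW$ be a word in $\bE,\bH$ that starts with $\bE$, and let $\bc\in\calB_{\rm f}^+$. In $\ip{\bc}{\bW\bW^\top\bc}$, split the innermost square into its scalar mean and a centered letter, and repeat. By Lemma \ref{word}(b), $\|\bW^\top\bc\|_2^2$ differs from the product of the variances of its letters by $\prec n^{-1/2}$. So w.h.p.\ the rows of $\bY$ have norm at most $C$. Moreover,
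$$\bI+\bN(\bI+\bH)=\sum_{k<K}(\bE\bH)^k(\bI+\bE)+(\bE\bH)^K,\qquad(\bI+\bE)\bPi=0.$$
Hence $\bY\bA\bPi=\bA(\bE\bH)^K\bPi$, and the rows of this matrix have negligible norm. The rows of $\bB_{\bu}$ are orthogonal. So for unit $\bu$, we have $\|\bB_{\bu}^\top\bY\|_F\le C$, and $\|\bB_{\bu}^\top\bY\bA\bPi\|_F$ is negligible.

Write $\bR\bPi=\bPi\bR'$, where $\bR'=\sum_{k<K}((\bI-\bP)\bPi)^k$ has norm at most $K$. Then $\bY=\bY\bQ+\bY\bA\bPi\bR'\bA^\top$. By (\ref{small}) and Cauchy--Schwarz,
\begin{align}\label{upper}
|\tr(\bB_{\bu}^\top\bY\bB_{\bu}\bGa)|\le CK^2\log^{-3}n\qquad\text{for all }\bu\in\mathcal U.
\end{align}

Finally, let $\ell(\bu)=\tr(\bA^\top\bB_{\bu})$, and suppose that $\ell(\bu)=0$ for some $\bu\in\mathcal U$. Then $\bD=\bA^\top\bB_{\bu}\in\mathcal D$ is traceless, and $\|\bD\|_F\le\|\bB_{\bu}\|_F$. With $\bGa_0=\bGa-\bar\gamma\bI$,
$$\tr(\bB_{\bu}^\top\bY\bB_{\bu}\bGa)=\bar\gamma\|\bB_{\bu}\|_F^2+\tr(\bB_{\bu}^\top\bB_{\bu}\bGa_0)+\frac{\bar\gamma}{\delta'}\tr(\bN\bD\bD^\top)+\frac1{\delta'}\tr(\bD^\top\bN\bD\bGa_0).$$
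The second and third terms involve only the diagonal blocks of $\bGa_0$ and $\bN$ on the planes $V_\omega$. These blocks are $\prec n^{-1/2}$ by Lemma \ref{word}(b). The fourth term is controlled by Lemma \ref{schur}, applied to each of the $K$ words in $\bN$. So w.h.p.\ the right side equals $(\bar\gamma+o(1))\|\bB_{\bu}\|_F^2$, uniformly in such $\bu$. By (\ref{lower}) it is at least $c\log^{-2}n$, which contradicts (\ref{upper}). Hence w.h.p.\ $\ell$ has no zero on $\mathcal U$. \qed

\end{document}
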